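\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\rB{{\mathrm B}}
\newcommand\rM{{\mathrm M}}
\newcommand\aff{\operatorname{aff}}
\newcommand\ant{\operatorname{ant}}
\newcommand\ch{\operatorname{ch}}
\newcommand\A{\operatorname{A}}
\newcommand\X{\operatorname{X}}
\newcommand\DM{\operatorname{DM}}
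\newcommand\End{\operatorname{End}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\NS{\operatorname{NS}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Tor{\operatorname{Tor}}

\title[Chow groups and motives of homogeneous spaces]
{On the Chow groups and motives\\ of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be a homogeneous space under a connected algebraic group,
linear or not. We compute the Chow ring of $X$ after inverting only
the torsion index of the stabilizer. When $2$ is inverted as well, or
with finite coefficients, we identify the motive of $X$ with a Koszul
complex; this determines the higher Chow groups. We show that the
restriction at $2$ is necessary, and that the associated spectral
sequence need not degenerate, even rationally.
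\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A connected algebraic group $G$ over an algebraically closed field
$k$ is an extension of an abelian variety $A$ by a connected linear
group $G_{\aff}$. In \cite[Thms.~2.7, 3.8]{Br11}, Brion gave
presentations of the Chow ring of $G$, and of the rational Chow ring
of any homogeneous space $X = G/H$. He asked for descriptions of the
integral Chow ring of $X$ and of its higher Chow groups.

\medskip

Most of what is known about the second question concerns the groups
themselves. The rational motive was determined by Biglari for
reductive groups (see \cite{Bi12}), and by Ancona, Enright-Ward and
Huber for commutative groups (see \cite{AEH15}, and also
\cite{Sug13}); Yagita studied the motivic cohomology of reductive
groups modulo a prime (see \cite{Ya08}). With integral coefficients,
there are spectral sequences due to Huber and Kahn for reductive groups
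(see \cite{HK06}), and to Krishna and Totaro for smooth varieties with
an action of such a group (see \cite[Thm.~1.1]{Kr17} and
\cite[Chap.~16]{To14}). Krishna proved degeneration for projective
varieties. Here we determine the motive of $X$ itself, and we
examine when degeneration holds.

\medskip

Let $B$ be a Borel subgroup of $G_{\aff}$, with flag variety $\cB$ and
character group $\X(B)$. Let $\Lambda$ be a subring of $\bQ$ or a ring
$\bZ/m$, in which the torsion index $t(H)$ is invertible. No condition
is put on the torsion primes of $G$, and $t(H) = 1$ when $H$ is
connected and solvable, or is a product of general linear, special
linear and symplectic groups. The equivariant Chow ring
$N := \A^*_H(\cB)_{\Lambda}$ can be computed by Schubert calculus
(Lemma \ref{lem:kun}). Both $N$ and $\A^*(A)_{\Lambda}$ are algebras
over the symmetric algebra $S$ of $\X(B) \otimes \Lambda$, and a
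variant of Brion's argument for groups gives
$$
\A^*(X)_{\Lambda} \cong
\big( \A^*(A)_{\Lambda} \otimes N \big) \otimes_S \Lambda
$$
(Theorem \ref{thm:chow}). This contains both presentations of
\cite{Br11}.

\medskip

Our main result (Theorem \ref{thm:motive}) lifts that formula to
Voevodsky's category. If $2$ is invertible in $\Lambda$, or $\Lambda$
is finite, or $k$ has characteristic $2$, then the cohomological
motives of $X$ and $A$ satisfy
$$
h(X) \cong \big( h(A) \otimes N \big) \otimes^{L}_S \Lambda.
$$
Thus the higher Chow groups of $X$ are the homology groups of a Koszul
complex, formed from the cycle complex of $A$ and the module $N$. In
all remaining cases the formula is false: an obstruction given by
$-1 \in k^*$ appears for a homogeneous space under a product of general
linear groups, with $t(H) = 1$ (Theorem \ref{thm:two}).

\medskip

For linear $G$, we deduce a decomposition of $h(X)$ into Tate motives
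with coefficients in $\Tor^S(N,\Lambda)$. We also obtain a closed
formula for all the higher Chow groups, which holds \emph{without}
inverting $2$ (Corollary \ref{cor:linear}); in particular, it gives the
integral higher Chow groups of every connected linear group. With
finite coefficients, $X$ has the motive of $A \times G_{\aff}/H$ for
every $H \subset G_{\aff}$, whatever its torsion index
(Proposition \ref{prop:finite}).

\medskip

One would like to replace the cycle complex of $A$ by its homology, at
least rationally. This is possible when the characteristic homomorphism
$\X(B) \to \Pic(A)$ has rank at most $1$ (Corollary \ref{cor:rank}).
It fails in rank $2$, already for a semi-abelian variety over $\bC$
(Theorem \ref{thm:nondeg}).

\medskip

The topological models for our main result are the collapse theorems
for the Eilenberg--Moore spectral sequence of a homogeneous space (see
\cite{GM74,Mu74}, and \cite{Fr21} for products). We borrow from
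\cite{Mu74} the idea of controlling maps out of a polynomial algebra
through their compatibility with multiplication. Bott--Samelson
resolutions then allow us to disregard the torsion primes of $G$.

\medskip

At the primes dividing $t(H)$, our answer is incomplete: in general we
only express $\A^*(X)$ through $H$-equivariant Chow groups. An explicit
answer there would include the Chow rings of classifying spaces of all
finite groups. Also, we determine the products of higher cycles only
for rational coefficients and connected $H$ (Remark \ref{rem:mult}).

\bigskip

\noindent
{\bf Notation and conventions.}
The ground field $k$ is algebraically closed, and algebraic groups and
their subgroups are smooth. Results of \cite{Br11} are numbered as in
the arXiv version.

The coefficient ring $\Lambda$ is a subring of $\bQ$, or $\bZ/m$. We
write $\A^q(V,n)_E$ for the $n$th homology group of Bloch's complex of
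codimension $q$ cycles on $V$, tensored with an abelian group $E$. We
call $q$ the \emph{weight} and $n$ the \emph{degree}, and we omit $n$
when it is zero. The equivariant groups of \cite{EG98} are denoted by
$\A^q_H(V,n)_E$. We shall use the condition
\begin{equation}\tag{$*$}\label{eqn:sign}
\text{the image of $-1$ in $k^* \otimes \Lambda$ is zero.}
\end{equation}
Since $k^*$ is divisible, it holds for $\Lambda = \bZ/m$. For
$\Lambda \subset \bQ$, it means that $2$ is invertible in $\Lambda$ or
zero in $k$.

The \emph{torsion index} of a connected linear group is the least
positive degree of a zero-cycle on its flag variety that is an integral
polynomial in Chern classes of homogeneous line bundles (see
\cite{Gr58}). For any linear group $H$ with neutral component $H^0$, we
put $t(H) := |H/H^0| \, t(H^0)$.

\section{Torsors under tori}
\label{sec:tori}

\subsection{Koszul complexes}
\label{subsec:koszul}

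Let $\DM$ be Voevodsky's category of motives over $k$ with coefficients
in $\Lambda$, viewed as a stable symmetric monoidal $\infty$-category.
By algebras and commutative algebras in $\DM$, we mean $E_1$- and
$E_{\infty}$-algebras. Tensor products in $\DM$ are derived, and
modules are right modules unless otherwise stated. For an object $M$
and a smooth variety $V$ with motive $\rM(V)$, put
$$
M^{q,n}(V) := \Hom\big( \rM(V)[n], M(q)[2q] \big).
$$
These functors commute with direct sums, and together they detect
isomorphisms.

The \emph{cohomological motive} of a smooth variety $Y$ is the
commutative algebra $h(Y) := \underline{\Hom}(\rM(Y),\Lambda)$. For a
smooth quotient stack $\cY = [Y/H]$, we define $h(\cY)$ as the limit of
the $h(U)$ over all smooth varieties $U$ mapping to $\cY$. This limit
is computed by the Borel construction (see \cite[Sec.~4.2]{MV99} and
\cite{KR22}). Hence, by \cite{Vo02},
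$$
h(\cY)^{q,n}(V) = \A^q_H(V \times Y,n)_{\Lambda}.
$$
These groups vanish for $n < 0$.

The endomorphisms of the unit of $\DM$ form the discrete ring
$\Lambda$, and the symmetry of the tensor square of $\Lambda(1)[2]$ is
the identity. So there is a symmetric monoidal functor, preserving
colimits, from the derived category of graded $\Lambda$-modules to
$\DM$, which sends $\Lambda$ in weight $q$ to $\Lambda(-q)[-2q]$. We
use it to regard graded rings and their graded modules as algebras and
modules in $\DM$. If $E$ is a projective graded $\Lambda$-module, then
$(M \otimes E)^{*,*}(V) = M^{*,*}(V) \otimes E$.

The right adjoint $\Gamma$ of that functor commutes with colimits, and
with tensoring by graded complexes. The complex $\Gamma(M)$ has
homology $M^{*,*}(k)$, and $\Gamma(h(Y))$ is quasi-isomorphic to the
cycle complex of $Y$. If $M$ is a module over a graded polynomial ring
$P = \Lambda[y_1,\ldots,y_l]$, then $\Gamma(M)$ is a complex of graded
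$P$-modules, and $\Gamma(M \otimes_P \Lambda)$ is the total complex of
its Koszul complex. This gives a spectral sequence
\begin{equation}\label{eqn:ss}
E^2_{j,n} = \Tor^P_j\big( M^{*,n}(k), \Lambda \big)
\Longrightarrow (M \otimes_P \Lambda)^{*,j+n}(k).
\end{equation}

Now let $R$ be a commutative algebra, and $r = (r_1,\ldots,r_l)$ a
family of classes $r_i \in R^{d_i,0}(k)$. Give $y_i$ the weight $d_i$.
Since $\Lambda[y_i]$ is a free algebra, $r_i$ defines a homomorphism
$\Lambda[y_i] \to R$, unique up to homotopy. Composing the tensor
product of these with the multiplication $R^{\otimes l} \to R$, we
obtain the \emph{standard homomorphism}
$$
\iota_r : P \longrightarrow R.
$$
It is a homomorphism of algebras, but in general not of commutative
algebras. We write $R/r_i$ for the cone of multiplication by $r_i$, and
put $R/r := R/r_1 \otimes_R \cdots \otimes_R R/r_l$.

\begin{lemma}\label{lem:std}
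{\rm (i)} We have $R \otimes_P \Lambda \cong R/r$ as left $R$-modules,
and $\Lambda \otimes_P R \cong R/r$ as right $R$-modules.

\smallskip

\noindent
{\rm (ii)} If $u : R \to R'$ is a homomorphism of commutative algebras,
then $u \circ \iota_r \simeq \iota_{u(r)}$. If $u(r) = 0$, then $u$
factors through an $R$-linear map $R/r \to R'$.

\smallskip

\noindent
{\rm (iii)} Let $r$, $r'$ be families of $l$ classes of weight $1$ in
commutative algebras $R$, $R'$. Then the standard homomorphism of the
family $(r_i \otimes 1 + 1 \otimes r'_i)$ is homotopic to
$(\iota_r \otimes \iota_{r'}) \circ \Delta$, where
$\Delta(y_i) := y_i \otimes 1 + 1 \otimes y_i$.
\end{lemma}

\begin{proof}
For $l = 1$, all assertions follow from the freeness of $\Lambda[y]$
and from the resolution of $\Lambda$ by multiplication by $y$. For
arbitrary $l$, take the tensor product of the $l$ statements in one
variable. Then extend scalars along $R^{\otimes l} \to R$ for (i) and
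for the factorization in (ii), and compose with the multiplication of
the target for the other assertions.
\end{proof}

Let $T$ be a torus. A basis $x_1,\ldots,x_l$ of $\X(T)$ defines a
standard homomorphism
\begin{equation}\label{eqn:iota}
\iota : P = \Lambda[x_1,\ldots,x_l] \longrightarrow \cP := h(\rB T),
\end{equation}
which is an isomorphism by the projective bundle theorem. The base
point of $\rB T$ makes $\cP$ an augmented algebra. We choose the $x_i$
in the augmentation ideal, so that $\iota$ preserves augmentations.

The next lemma is a form of Grothendieck's argument in \cite{Gr58}.
Together with (\ref{eqn:ss}), it yields the spectral sequence of
\cite{Kr17} for tori.

\begin{lemma}\label{lem:torsor}
Let $\cY' \to \cY$ be a $T$-torsor of smooth quotient stacks. Then the
natural homomorphism $h(\cY) \otimes_{\cP} \Lambda \to h(\cY')$ is an
isomorphism. Thus,
$$
h(\cY') \cong h(\cY) \otimes_P \Lambda \cong h(\cY)/r,
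$$
where $r$ is the family of Chern classes of the line bundles associated
with $x_1,\ldots,x_l$. The same holds for torsors under a connected
solvable linear group with maximal torus $T$.
\end{lemma}

\begin{proof}
By induction on $l$, we may assume that $T = \bG_m$. Then $\cY'$ is the
complement of the zero section in a line bundle $L$. By the Thom
isomorphism, the fibre of $h(\cY) \cong h(L) \to h(\cY')$ is the free
$h(\cY)$-module on the Thom class. Likewise, the fibre of
$\cP \to \Lambda$ is free on the universal Thom class, which pulls back
to that of $L$. This proves the first assertion, and the second one
follows from Lemma \ref{lem:std}. Finally, a torsor under a connected
unipotent group induces an isomorphism on $h$, by homotopy invariance.
\end{proof}

\subsection{A formality criterion}
\label{subsec:formality}

We keep the notation (\ref{eqn:iota}), and measure the failure of
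$\iota$ to respect commutativity.

For homogeneous $f,g \in P$ of weights $d,e$, there are two homotopies
from $\iota(f)\iota(g)$ to $\iota(g)\iota(f)$. The first,
$\gamma(f,g)$, is given by the commutativity of $\cP$. The second,
$\gamma'(f,g)$, is given by the multiplicativity of $\iota$ and the
equality $fg = gf$. Their difference is a class
$$
\{f,g\} \in \cP^{d+e,1}(k) = P^{d+e-1} \otimes k^*.
$$
The algebra $\Lambda[y_1,y_2]$ is quasi-isomorphic to the free
differential graded algebra on $y_1,y_2,v$ with
$dv = y_1y_2 - y_2y_1$. So a homomorphism out of it consists of two
cycles and a homotopy between their two products. For the standard
homomorphism $\iota_{(f,g)}$ that homotopy is $\gamma(f,g)$, and for the
composite $\Lambda[y_1,y_2] \to P \to \cP$ it is $\gamma'(f,g)$. Hence
these two homomorphisms are homotopic if $\{f,g\} = 0$.

\begin{lemma}\label{lem:bracket}
We have
$$
\{f,g\} = \sum_{i=1}^l x_i \,
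\frac{\partial f}{\partial x_i} \, \frac{\partial g}{\partial x_i}
\otimes (-1).
$$
\end{lemma}

\begin{proof}
We may assume that $\Lambda = \bZ$. Both $\gamma$ and $\gamma'$ are
bilinear, are inverted by exchanging $f$ and $g$, and satisfy the
hexagon axiom. Hence the bracket is skew-symmetric, and is a derivation
in each variable. By the construction of $\iota$, we have
$\{x_i,x_j\} = 0$ for $i \neq j$. It remains to treat $\{x,x\}$ for
$T = \bG_m$. Write $\{x,x\} = x \otimes \varepsilon$, where
$\varepsilon \in k^*$. Then $\varepsilon^2 = 1$ by skew-symmetry.

Suppose that $\varepsilon = 1$. Then the square of algebras
\begin{equation}\label{eqn:square}
\begin{array}{ccc}
P \otimes P & \longrightarrow & P \\
\downarrow & & \downarrow \\
\cP \otimes \cP & \longrightarrow & \cP
\end{array}
\end{equation}
formed by $\iota \otimes \iota$, $\iota$ and the multiplications,
commutes up to homotopy. It even commutes as a square of augmented
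algebras, since $\gamma(x,x)$ and $\gamma'(x,x)$ lie in the
augmentation ideal, a direct summand of $\cP$. Apply the bar
construction $R \mapsto \bZ \otimes_R \bZ$, which commutes with tensor
products. By Lemma \ref{lem:torsor}, we obtain an isomorphism
$$
\bZ \oplus \bZ(-1)[-1] \cong \bZ \otimes_P \bZ
\cong \bZ \otimes_{\cP} \bZ \cong h(\bG_m)
$$
which preserves products up to homotopy. On the left, the generator of
weight $1$ has square zero. On the right, it corresponds to a unit
$u = a t^{\pm 1}$, where $a \in k^*$ and $t$ is the coordinate. The
square of $u$ in $K_2(k(t))$ has tame symbol $-1$ at $t = 0$. So
$-1 = 1$ in $k$. Thus, $\varepsilon = -1$ in every characteristic.
\end{proof}

\begin{lemma}\label{lem:compat}
Assume {\rm (\ref{eqn:sign})}. For any family $f = (f_1,\ldots,f_m)$ of
homogeneous elements of $P$, the standard homomorphism
$\iota_f : \Lambda[y_1,\ldots,y_m] \to \cP$ is homotopic to the
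substitution $y_j \mapsto f_j$ followed by $\iota$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bracket}, the square (\ref{eqn:square}) commutes when
$T = \bG_m$. Taking tensor products, it commutes for any $T$. By
iteration, $\iota \circ \mu \simeq \mu \circ \iota^{\otimes m}$ as
homomorphisms of algebras, where $\mu$ denotes the multiplication of
$m$ factors. View each $f_j$ as a homomorphism $\Lambda[y_j] \to P$.
Then the substitution is $\mu \circ (f_1 \otimes \cdots \otimes f_m)$,
and
$$
\iota \circ \mu \circ (f_1 \otimes \cdots \otimes f_m) \simeq
\mu \circ (\iota f_1 \otimes \cdots \otimes \iota f_m) \simeq \iota_f.
\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:formal}
Assume {\rm (\ref{eqn:sign})}. Let $\cZ$ be obtained from the
classifying stack of a torus by successive projectivizations of vector
bundles, and put $N' := \A^*(\cZ)_{\Lambda}$. Let a polynomial ring $S$
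act on $h(\cZ)$ via the standard homomorphism of a family of
homogeneous elements of $N'$, and on $N'$ via multiplication by these
elements. Then there is an isomorphism of $S$-modules in $\DM$,
$$
h(\cZ) \cong N',
$$
which induces the identity on Chow groups.
\end{proposition}

\begin{proof}
The basic characters of the torus and the tautological line bundles
define a morphism $\cZ \to \rB T$, for a larger torus $T$. By the
projective bundle theorem, $N' = P/(f_1,\ldots,f_m)$, where each $f_j$
is monic in a new variable. So the $f_j$ form a regular sequence, and
$N'$ is free over $\Lambda$. By the same theorem, the product map
\begin{equation}\label{eqn:pbt}
\A^*(V,*)_{\Lambda} \otimes N' \longrightarrow h(\cZ)^{*,*}(V)
\end{equation}
is bijective for every smooth variety $V$.

By Lemma \ref{lem:std} (ii), the homomorphism $\cP \to h(\cZ)$ factors
through a $\cP$-linear map $\cP/f \to h(\cZ)$. By Lemmas
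\ref{lem:std} (i) and \ref{lem:compat}, we have isomorphisms of
$P$-modules
$$
\cP/f \cong \Lambda \otimes_{\Lambda[y_1,\ldots,y_m]} \cP
\cong \Lambda \otimes_{\Lambda[y_1,\ldots,y_m]} P \cong N'.
$$
The resulting $P$-linear map $N' \to h(\cZ)$ sends $1$ to $1$, so it is
the identity on Chow groups. It therefore induces (\ref{eqn:pbt}) for
each $V$, and is an isomorphism.

Finally, lift the given family to $P$. This defines a ring homomorphism
$S \to P$, and the composite $S \to P \to h(\cZ)$ is the standard
homomorphism, by Lemma \ref{lem:compat} again. It remains to restrict
scalars to $S$.
\end{proof}

\section{Homogeneous spaces}
\label{sec:hs}

\subsection{Chow ring}
\label{subsec:chow}

In this section, $G$ is a connected algebraic group and $H$ an affine
algebraic subgroup, as in \cite[Thm.~3.8]{Br11}. (Stabilizers of
faithful actions are affine, see \cite[Sec.~3.1]{Br11}.) It is
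convenient to identify $X = G/H$ with $H \backslash G$ by inversion.
We have $H^0 \subset G_{\aff}$, and we put $\pi := H/H^0$. Choose a
maximal torus $T_H$ and a Borel subgroup $B_H \supset T_H$ of $H^0$,
and then $T \supset T_H$ and $B \supset T B_H$ similarly in $G_{\aff}$.
Put $A := G/G_{\aff}$ and $\cB := G_{\aff}/B$.

We recall some facts from \cite[Lems.~2.1, 2.6]{Br11}. We have
$G = G_{\ant} G_{\aff}$, where $G_{\ant}$ is a central subgroup such
that $G_{\ant} \cap G_{\aff} \subset B$. Multiplication induces an
isomorphism
$$
A \times \cB \cong G/B.
$$
It is equivariant for the action of $G$ on $A$ by translations, and on
$\cB$ via $G/G_{\ant}$. For $\chi \in \X(B)$, the line bundle on $A$
associated with $\chi$ and with the torsor $G_{\ant} \to A$ has a class
$c_A(\chi) \in \Pic^0(A)$.

Multiplication also identifies the homogeneous line bundle $L_{\chi}$
on $G/B$ with the external product of that bundle on $A$ and of the
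homogeneous line bundle on $\cB$. This identification is equivariant
under $G_{\aff}$, acting trivially on the first factor. Let
$c(\chi) \in \A^1_H(A \times \cB)$ be the equivariant Chern class of
$L_{\chi}$. Its restriction to $H^0$ is thus
\begin{equation}\label{eqn:char}
c_A(\chi) \otimes 1 + 1 \otimes c_{\cB}(\chi),
\end{equation}
where $c_{\cB}(\chi) \in \A^1_{H^0}(\cB)$. If $H \subset G_{\aff}$,
then $c_{\cB}(\chi)$ is defined in $\A^1_H(\cB)$, and (\ref{eqn:char})
is $c(\chi)$ itself.

Fix a basis $\chi_1,\ldots,\chi_l$ of $\X(B)$, and put
$$
S := \Lambda[\chi_1,\ldots,\chi_l], \qquad
N := \A^*_H(\cB)_{\Lambda}, \qquad
\cY := [H \backslash (A \times \cB)].
$$
The natural map $X \to \cY$ is a $B$-torsor, so Lemma \ref{lem:torsor}
gives
\begin{equation}\label{eqn:basic}
h(X) \cong h(\cY) \otimes_S \Lambda
\cong h(\cY)/\big( c(\chi_1),\ldots,c(\chi_l) \big).
\end{equation}

Let $Z \to \cB$ be the Bott--Samelson resolution attached to a reduced
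expression of the longest element of the Weyl group (see \cite{De74}).
It is birational and $B$-equivariant, and $Z$ is a tower of
projectivized $B$-equivariant vector bundles of rank $2$. Hence
$\cZ := [T_H \backslash Z]$ is a stack as in Proposition
\ref{prop:formal}, with Chow ring $N' := \A^*_{T_H}(Z)_{\Lambda}$.

\begin{lemma}\label{lem:kun}
Assume that $t(H)$ is invertible in $\Lambda$.

\smallskip

\noindent
{\rm (i)} The pull-back $N \to N'$ has an $N$-linear retraction. In
particular, $N$ is projective over $\Lambda$.

\smallskip

\noindent
{\rm (ii)} For any smooth variety $V$, the pull-back identifies
$h(\cY)^{*,*}(V)$ with the submodule
$\A^*(V \times A,*)_{\Lambda} \otimes N$ of
$$
h(A \times \cZ)^{*,*}(V) = \A^*(V \times A,*)_{\Lambda} \otimes N'.
$$

\noindent
{\rm (iii)} The ring $N = \A^*_{H^0}(\cB)_{\Lambda}^{\pi}$ contains the
classes $c_{\cB}(\chi)$, and hence is an $S$-algebra.

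\smallskip

\noindent
{\rm (iv)} If $\Lambda \subset \bQ$, then $N$ is the ring of invariants
in $\A^*_{T_H}(\cB)_{\Lambda}$ of the normalizer of $T_H$ in $H$.
\end{lemma}

\begin{proof}
All Chow groups are taken with coefficients in $\Lambda$. Let $Y$ be a
smooth quasi-projective $H$-variety. The transfer for the Galois cover
$[Y/H^0] \to [Y/H]$ shows that $\A^*_H(Y,*) = \A^*_{H^0}(Y,*)^{\pi}$,
and averaging over $\pi$ is a retraction. Next, the map
$p : [Y/B_H] \to [Y/H^0]$ is a flag bundle. Since $t(H^0)$ is
invertible, there is a homogeneous $u \in \A^*(\rB B_H)$ such that
$p_*(u) = 1$. So $v \mapsto p_*(uv)$ is a retraction of
$$
p^* : \A^*_{H^0}(Y,*) \longrightarrow \A^*_{B_H}(Y,*) = \A^*_{T_H}(Y,*).
$$
Lastly, the push-forward under $Z \to \cB$ is a retraction of the
pull-back. With the projection formula, this proves (i).

The last two retractions commute with external products. Hence the
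K\"unneth map
$$
\A^*(V \times A,*) \otimes \A^*_{H^0}(\cB) \longrightarrow
\A^*_{H^0}(V \times A \times \cB,*)
$$
is a retract of the bijective map (\ref{eqn:pbt}) for $V \times A$, and
so is bijective. It is also $\pi$-equivariant. Thus (ii) follows by
taking invariants, once we know that $\pi$ acts trivially on
$\A^*(V \times A,*)$.

An element of $\pi$ acts on $A$ as the translation by a point $a$ whose
order $n$ is invertible in $\Lambda$. The class
$$
e := [0] - \frac{1}{n} \sum_{j=0}^{n-1} [ja] \in \A_0(A)
$$
has degree zero, and is idempotent for the Pontryagin product. But the
integral zero-cycles of degree zero form a nilpotent ideal, by
\cite[Thm.~0.1]{Bl76}. So $e = 0$, and multiplying by $[a] - [0]$ gives
$[a] = [0]$. Hence the graph of the translation has the class of the
diagonal, and acts trivially on $\A^*(V \times A,*)$. This proves (ii).
It also proves (iii), since the class (\ref{eqn:char}) is
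$\pi$-invariant.

Assertion (iv) holds over $\bQ$ by \cite[Prop.~6]{EG98} and the
conjugacy of maximal tori in $H^0$. It follows over $\Lambda$, since
$N$ is a direct summand of the free module $\A^*_{T_H}(\cB)$.
\end{proof}

The ring $\A^*_{T_H}(\cB)$ is obtained from $\A^*_T(\cB)$ by the base
change $\A^*(\rB T) \to \A^*(\rB T_H)$. It has a basis of Schubert
classes, on which the $c_{\cB}(\chi)$ act by the Chevalley formula (see
\cite[Sec.~6]{Br97}). So (iv) gives a combinatorial description of the
$S$-algebra $N$. For $\Lambda = \bZ/m$, it suffices to reduce modulo
$m$ the algebra obtained over $\bZ[1/t(H)]$.

\begin{theorem}\label{thm:chow}
{\rm (i)} The ring $\A^*(X)$ is the quotient of $\A^*_H(A \times \cB)$
by the ideal generated by the $c(\chi)$, where $\chi \in \X(B)$.

\smallskip

\noindent
{\rm (ii)} If $t(H)$ is invertible in $\Lambda$, then
$$
\A^*(X)_{\Lambda} \cong \big( \A^*(A)_{\Lambda} \otimes N \big)/I
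$$
as graded rings, where $I$ is generated by the classes
{\rm (\ref{eqn:char})}.
\end{theorem}

\begin{proof}
The complex $\Gamma(h(\cY))$ has no homology in negative degrees. So
(i) follows from (\ref{eqn:basic}) and (\ref{eqn:ss}). Then (ii)
follows from Lemma \ref{lem:kun} (ii), with $V$ a point.
\end{proof}

\begin{remarks}
(i) For trivial $H$, we recover \cite[Thm.~2.7]{Br11}. For
$\Lambda = \bQ$, we have $N = \A^*(\rB H)_{\bQ} \otimes_{S^W} S$, where
$W$ is the Weyl group of $G_{\aff}$. So
$$
\A^*(X)_{\bQ} \cong \A^*(A)_{\bQ} \otimes_{S^W} \A^*(\rB H)_{\bQ}.
$$
This is the formula obtained in the proof of \cite[Thm.~3.8]{Br11},
since $\pi$ acts trivially on $\A^*(A)_{\bQ}$.

\smallskip

\noindent
(ii) That ring does not always split as the tensor product stated in
\cite[Cor.~3.9]{Br11}. Let $G_L$ be the extension of $A$ by $\bG_m$
defined by $L \in \Pic^0(A)$, let $G = G_L \times \SL(2)$, and let $H$
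consist of the pairs $(t, \operatorname{diag}(t,t^{-1}))$. Then
Theorem \ref{thm:chow} gives $\A^*(X) = \A^*(A)/(c_1(L)^2)$, whereas
that corollary would give $\A^*(A)_{\bQ}$ for the rational Chow ring.
These differ as $\A^*(A)_{\bQ}$-algebras when $c_1(L)^2$ is not
torsion, which happens by \cite[Rem.~2.9]{Br11}.

\smallskip

\noindent
(iii) Suppose that $H \subset G_{\aff}$, and that the integral motive
of $Y := H \backslash G_{\aff}$ lies in the thick subcategory generated
by the $\bZ(q)$. Then Theorem \ref{thm:chow} (ii) holds over $\bZ$,
whatever $t(H)$. Indeed, $[Y/T]$ is approximated by $Y$-bundles $U$
over products of projective spaces, which are trivial on the standard
charts. By Mayer--Vietoris, $\rM(U)$ lies in the same subcategory. So
$\Gamma(h(A \times U)) \cong
\Gamma(h(A)) \otimes_{\Gamma(\bZ)} \Gamma(h(U))$, and taking homology
in degree $0$ gives $\A^*(A \times U) = \A^*(A) \otimes \A^*(U)$. Thus,
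$\A^*_H(A \times \cB) = \A^*(A) \otimes \A^*_H(\cB)$.
\end{remarks}

\subsection{Motive}
\label{subsec:motive}

We let $S$ act on $h(A)$ via the standard homomorphism of the family
$(c_A(\chi_i))$, and on $h(A) \otimes N$ via
$\Delta : S \to S \otimes S$. Here is our main result.

\begin{theorem}\label{thm:motive}
Let $G$ be a connected algebraic group, $H$ an affine algebraic
subgroup, and $X = G/H$. If $t(H)$ is invertible in $\Lambda$ and
{\rm (\ref{eqn:sign})} holds, then
\begin{equation}\label{eqn:motive}
h(X) \cong \big( h(A) \otimes N \big) \otimes_S \Lambda
\end{equation}
in $\DM$. Consequently, $\A^*(X,*)_{\Lambda}$ is the homology of the
total complex of
$$
\Gamma(h(A)) \otimes N \otimes {\textstyle\bigwedge^{\bullet}} \X(B),
$$
where $\X(B)$ has weight $1$ and degree $1$, and the Koszul
differential is defined by the classes {\rm (\ref{eqn:char})}. If
$H \subset G_{\aff}$, then {\rm (\ref{eqn:motive})} is an isomorphism
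of $h(A)$-modules.
\end{theorem}

\begin{proof}
By (\ref{eqn:basic}), it suffices to construct an isomorphism of
$S$-modules $h(\cY) \cong h(A) \otimes N$. Consider the composite
\begin{equation}\label{eqn:composite}
h(\cY) \longrightarrow h(A \times \cZ) \cong h(A) \otimes h(\cZ)
\cong h(A) \otimes N' \longrightarrow h(A) \otimes N.
\end{equation}
The first map is the pull-back. The second one is inverse to the
K\"unneth map, which is an isomorphism by (\ref{eqn:pbt}). Both are
homomorphisms of commutative algebras, and together they send $c(\chi)$
to the class (\ref{eqn:char}). By Lemma \ref{lem:std} (ii) and (iii),
their composite is $S$-linear, where $S$ acts on $h(A) \otimes h(\cZ)$
via $\Delta$ and the standard homomorphisms of the two factors.

The third map is given by Proposition \ref{prop:formal}, for the family
$(c_{\cB}(\chi_i))$. The fourth one is given by the retraction of
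Lemma \ref{lem:kun} (i), a homomorphism of ordinary graded $S$-modules.
Both maps are linear over $S \otimes S$. Hence (\ref{eqn:composite}) is
$S$-linear.

By Lemma \ref{lem:kun} (ii), the map (\ref{eqn:composite}) induces a
bijection from $h(\cY)^{*,*}(V)$ to
$\A^*(V \times A,*)_{\Lambda} \otimes N$ for each smooth variety $V$.
So it is an isomorphism. If $H \subset G_{\aff}$, then
$\cY = A \times [H \backslash \cB]$, and all the maps in
(\ref{eqn:composite}) are maps of $(h(A),S)$-bimodules.
\end{proof}

\begin{remark}\label{rem:mult}
If $\Lambda = \bQ$ and $H$ is connected, then the two sides of
(\ref{eqn:motive}) are isomorphic as commutative algebras. Indeed,
polynomial rings over $\bQ$ are free commutative algebras, and $N$ is
the quotient of the polynomial ring $\A^*(\rB H)_{\bQ} \otimes S$ by a
regular sequence. Null-homotopies of its terms define a homomorphism of
commutative $S$-algebras $N \to h([H \backslash \cB])$. This is an
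isomorphism by Lemma \ref{lem:kun} (ii) for $G_{\aff}$, and we conclude
by Lemma \ref{lem:torsor}.
\end{remark}

With finite coefficients the classes $c_A(\chi)$ disappear, and this
requires no hypothesis on the torsion index.

\begin{proposition}\label{prop:finite}
If $\Lambda = \bZ/m$ and $H \subset G_{\aff}$, then
$h(X) \cong h(A \times G_{\aff}/H)$.
\end{proposition}

\begin{proof}
Both $X$ and $A \times (H \backslash G_{\aff})$ are $B$-torsors over
$\cY$, and their Chern classes differ by the $c_A(\chi)$. These vanish
modulo $m$, as $\Pic^0(A)$ is divisible. Now apply Lemma
\ref{lem:torsor}.
\end{proof}

\subsection{Higher Chow groups}
\label{subsec:higher}

Suppose that $t(H)$ is invertible in $\Lambda$. By Lemma \ref{lem:kun},
the spectral sequence (\ref{eqn:ss}) for $h(\cY)$ reads
\begin{equation}\label{eqn:ssx}
E^2_{j,n} = \Tor^S_j\big( \A^*(A,n)_{\Lambda} \otimes N, \Lambda \big)
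\Longrightarrow \A^*(X,j+n)_{\Lambda}.
\end{equation}

\begin{corollary}\label{cor:rank}
Let $\Lambda = \bQ$, and assume that the image of $c_A$ has rank at
most $1$. Then {\rm (\ref{eqn:ssx})} degenerates at $E^2$, and
$$
\A^*(X,n)_{\bQ} \cong \bigoplus_j
\Tor^S_j\big( \A^*(A,n-j)_{\bQ} \otimes N, \bQ \big).
$$
\end{corollary}

\begin{proof}
Choose the basis of $\X(B)$ so that $c_A(\chi_i)$ is torsion for
$i \geq 2$. Then $S$ acts on $h(A)$ via its quotient $\bQ[\chi_1]$.
This ring is hereditary, so $\Gamma(h(A))$ is quasi-isomorphic to its
homology as a complex of graded $S$-modules. By the proof of Theorem
\ref{thm:motive}, the same holds for $\Gamma(h(\cY))$.
\end{proof}

For linear groups, we obtain a complete answer over $\bZ[1/t(H)]$.

\begin{corollary}\label{cor:linear}
Let $G$ be linear and $\Lambda = \bZ[1/t(H)]$. Denote by $\cH^q_j$ the
part of weight $q$ of $\Tor^S_j(N,\Lambda)$.

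\smallskip

\noindent
{\rm (i)} The $\Lambda$-module $\bigoplus_{q,j} \cH^q_j$ is finitely
generated. After inverting $2$ (which is unnecessary in characteristic
$2$), we have
$$
h(X) \cong \bigoplus_{q,j} \cH^q_j(-q)[j-2q].
$$

\noindent
{\rm (ii)} Without inverting $2$, there are isomorphisms of
$\Lambda$-modules
$$
\A^i(X,n)_{\Lambda} \cong \bigoplus_{q,j} \A^{i-q}(k,n-j)_{\cH^q_j}.
$$
\end{corollary}

\begin{proof}
(i) The module $N$ has finite rank in each weight, and
$N \otimes_S \Lambda = \A^*(X)_{\Lambda}$ vanishes in large weights. So
$N$ is finitely generated over $S$, which gives the first assertion.
Since $\Lambda$ is principal, the Koszul complex of $N$ is
quasi-isomorphic to its homology. Hence its image $M$ in $\DM$ is the
displayed sum, and we apply Theorem \ref{thm:motive}.

(ii) We may assume that $t(H)$ is odd. The object $M$ is compact, and
we claim that so is $h(X)$. Indeed, $T_H \backslash G$ is a torsor
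under a torus over $T \backslash G$, which has the motive of a flag
variety. So $h(B_H \backslash G) \cong h(T_H \backslash G)$ is compact,
by Lemma \ref{lem:torsor}. The morphism $B_H \backslash G \to X$ is
projective, and the class $u$ from the proof of Lemma \ref{lem:kun}
pushes forward to a unit. So the Gysin morphism (see \cite{Deg12})
makes $h(X)$ a direct summand of $h(B_H \backslash G)$.

By (i) and the compactness of $M$, there is a morphism $M \to h(X)$
that becomes invertible after inverting $2$. Its cone is compact, and
hence is killed by a power of $2$. Let $D'$ and $D$ be the parts of
weight $i$ of $\Gamma(M)$ and $\Gamma(h(X))$. We obtain maps
$$
\varphi_n : H_n(D') \longrightarrow H_n(D)
$$
with kernels and cokernels killed by a power of $2$. Moreover, Theorem
\ref{thm:motive} with finite coefficients gives
\begin{equation}\label{eqn:modm}
H_n(D/m) \cong H_n(D'/m)
\end{equation}
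for all $m$ prime to $t(H)$, where $D/m$ is the cone of $m$.

For $a > 0$, the groups $\A^a(k,b)$ are divisible and have finite
$m$-torsion for each $m$, by the theorems of Suslin and Geisser--Levine
(see \cite{Sus00,GL00}). Thus,
$$
H_n(D') \cong U_n \oplus \Lambda^{r_n} \oplus F'_n,
$$
where $U_n$ is divisible with finite $m$-torsion, and $F'_n$ is finite.
So the kernel of $\varphi_n$ is finite, and its cokernel is finite by
(\ref{eqn:modm}). The quotient of a divisible group by a finite
subgroup is isomorphic to that group. It follows that
$$
H_n(D) \cong U_n \oplus \Lambda^{r_n} \oplus F_n,
$$
with $F_n$ finite. Comparing orders in (\ref{eqn:modm}), we get
$$
|F_n/mF_n| \, |F_{n-1}/mF_{n-1}| = |F'_n/mF'_n| \, |F'_{n-1}/mF'_{n-1}|.
$$
All these groups vanish for $n < 0$. By induction,
$|F_n/mF_n| = |F'_n/mF'_n|$ for all $n$ and $m$. Hence
$F_n \cong F'_n$, and $H_n(D) \cong H_n(D')$.
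\end{proof}

\section{Two counterexamples}
\label{sec:examples}

\subsection{The prime $2$}
\label{subsec:two}

We show that (\ref{eqn:sign}) is necessary in Theorem
\ref{thm:motive}.

Let $T_0 = \bG_m^{10}$, with basic characters $x_{ij}$
($1 \leq i < j \leq 5$) and corresponding representations $L_{ij}$. Put
$P := \bZ[x_{ij}]$, and complete the $x_{ij}$ to an alternating matrix.
Let $f_n$ be $(-1)^n$ times the Pfaffian obtained by deleting its $n$th
row and column. Then
\begin{equation}\label{eqn:pf}
\sum_{n=1}^5 x_{in} f_n = 0 \qquad (1 \leq i \leq 5).
\end{equation}
Substituting $L_{ij} - 1$ for $x_{ij}$ ($i<j$) in $f_n$, we obtain a
virtual representation $V_n = V_n^+ - V_n^-$, where $V_n^{\pm}$ have
dimension $6$. Let
$$
H := T_0 \times \GL(4)^5,
$$
and let $W_1,\ldots,W_5$ be the standard representations of the last
five factors. The ten representations $V_n^{\pm} \oplus W_n$ embed $H$
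into $G := \GL(10)^{10}$. Note that $t(H) = 1$.

\begin{theorem}\label{thm:two}
Let $X = G/H$ be as above, and let $\Lambda$ be a coefficient ring for
which {\rm (\ref{eqn:sign})} fails. Then the product
$$
\A^4(X)_{\Lambda} \otimes k^* \longrightarrow \A^5(X,1)_{\Lambda}
$$
is not injective, and there is no isomorphism {\rm (\ref{eqn:motive})}.
\end{theorem}

\begin{proof}
The right-hand side $M$ of (\ref{eqn:motive}) is a sum of objects
$\cH^q_j(-q)[j-2q]$ with $j \geq 0$. So
$M^{4,0}(k) \otimes k^* \to M^{5,1}(k)$ is injective, and the second
assertion follows from the first one.

In what follows, the letters $i,j,l,m,n$ within one monomial denote
distinct indices. Let $\beta \in P^4$ be the sum of the ten monomials
$x_{ij} x_{in} x_{jn} x_{lm}$, one for each pair $\{l,m\}$, with
arbitrary signs. We show that $\beta \otimes (-1)$ is a non-zero
element of the kernel.

\medskip

\noindent
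\emph{Step 1.} There is a homomorphism $w : \A^4(X) \to \bZ$ such that
$w(\beta)$ is odd.

Since $X \to \rB H$ is a $G$-torsor, $\A^*(X)$ is the quotient of
$\A^*(\rB H)$ by the relations $c(V_n^{\pm}) \, c(W_n) = 1$ between
total Chern classes (see \cite{Gr58}). Eliminating the Chern classes of
the $W_n$, we see that $\A^*(X)$ agrees in weights at most $4$ with the
quotient of $P$ by the Chern classes of the $V_n$. Over $\bQ$, these
generate the same ideal as the components of the Chern characters.
We have
$$
\ch_1(V_n) = 0, \qquad \ch_2(V_n) = - c_2(V_n) = f_n, \qquad
\ch_3(V_n) = \tfrac{1}{2} \partial f_n,
$$
where $\partial$ is the derivation such that
$\partial x_{ij} = x_{ij}^2$ for $i<j$. Also, $\ch_4(V_n)$ does not
involve the index $n$.

Let $R := P/(f_1,\ldots,f_5)$, the homogeneous coordinate ring of the
Grassmannian of planes in $5$-space. It is free over $\bZ$, and $R/2R$
is a domain. It is graded by $\bZ^5$, by counting the occurrences of
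each index. Let $R' \subset R^4$ be the sum of the components in which
all five indices occur. It contains $\beta$ and the twenty elements
$g_{in} := x_{in} \, \partial f_n$, where $i \neq n$. The other
products $x_{ij} \, \partial f_n$, and the $\ch_4(V_n)$, have no
component in $R'$. So it suffices to find $w : R' \to \bZ$ which kills
all the $g_{in}$ and is odd on $\beta$.

Applying $\partial$ to (\ref{eqn:pf}) gives five relations
$\sum_n g_{in} = 0$ in $R$. We claim that every relation
$$
\epsilon \beta + \sum_{i \neq n} \lambda_{in} g_{in} = 0
$$
in $R/2R$ is a combination of these. The monomials of $g_{in}$ have the
form $x_{in} x_{ij}^2 x_{lm}$ or $x_{in} x_{ij} x_{lm}^2$. So the
component of our relation in which $i$ occurs three times and $j$ twice
reads
$$
x_{ij}^2 \sum_{n \neq i,j} \lambda_{in} \, x_{in} x_{lm} = 0.
$$
We may cancel $x_{ij}^2$, and the only relation between the three
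remaining monomials is $f_j = 0$. Hence the three coefficients
$\lambda_{in}$ are equal. Letting $j$ vary, we find that $\lambda_{in}$
depends only on $i$. So $\epsilon \beta = 0$. The monomials of $\beta$
have distinct multidegrees, whence $\epsilon = 0$, proving the claim.

Thus, fifteen of the $g_{in}$ generate all of them over $\bZ$, and
together with $\beta$ they form part of a basis of
$R' \otimes \bZ_{(2)}$. This yields $w$, after clearing odd
denominators.

\medskip

\noindent
\emph{Step 2.} The image of $\beta \otimes (-1)$ in $\A^5(X,1)$ is
zero.

We work over $\bZ$, with $\cP = h(\rB T_0)$. Since the $f_n$ vanish in
$\A^2(X)$, the homomorphism $\cP \to h(X)$ factors through $\cP/f$.
View $\Gamma(\cP/f)$ as a complex of $P$-modules via $\iota$. The cone
$\cP/f_i$ provides a chain $e_i$ of degree $1$ with $d e_i = f_i$.

The module $\cP/f_i \otimes_{\cP} \cP/f_j$ is the total cone of the
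square of multiplications by $f_i$ and $f_j$, made commutative by
$\gamma(f_i,f_j)$. With $\gamma'(f_i,f_j)$ instead, we would get the
ordinary Koszul complex of $(f_i,f_j)$ over $P$. Hence that module
provides a chain $e_{ij}$ of degree $2$ with
$$
d e_{ij} = f_i e_j - f_j e_i + b_{ij},
$$
where the cycle $b_{ij}$ represents the image of $\{f_i,f_j\}$; its
sign is irrelevant, as the bracket is killed by $2$. By (\ref{eqn:pf}),
$$
d \Big( \sum_{i<j} x_{ij} e_{ij} \Big) = \sum_{i<j} x_{ij} b_{ij}.
$$
So $\sum_{i<j} x_{ij} \{f_i,f_j\}$ maps to zero in $\A^5(X,1)$.

The variables common to $f_i$ and $f_j$ are the three $x_{lm}$ with
$l,m \notin \{i,j\}$, and the corresponding partial derivatives are
$\pm x_{jn}$ and $\pm x_{in}$. By Lemma \ref{lem:bracket}, each
monomial of $\beta$ thus occurs three times in the above sum, and
$$
\sum_{i<j} x_{ij} \{f_i,f_j\} = \beta \otimes (-1).
$$

\medskip

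To conclude, $w \otimes 1$ maps $\beta \otimes (-1)$ to the image of
$-1$ in $k^* \otimes \Lambda$, which is non-zero by assumption.
\end{proof}

\subsection{A semi-abelian variety}
\label{subsec:sab}

We show that the bound on the rank in Corollary \ref{cor:rank} is
optimal. So the cycle complex of $A$ cannot be replaced by its homology
in Theorem \ref{thm:motive}.

\begin{theorem}\label{thm:nondeg}
Over $\bC$, there is an extension $G$ of an abelian fourfold $A$ by
$\bG_m^2$, with classes $c_1,c_2 \in \Pic^0(A)$, such that the kernel of
the pull-back
$$
\A^5(A,1)_{\bQ} \longrightarrow \A^5(G,1)_{\bQ}
$$
is strictly larger than $c_1 \A^4(A,1)_{\bQ} + c_2 \A^4(A,1)_{\bQ}$.
Equivalently, the differential $d^2 : E^2_{2,0} \to E^2_{0,1}$ of
{\rm (\ref{eqn:ssx})} for $X = G$ and $\Lambda = \bQ$ is non-zero in
weight $5$.
\end{theorem}

\begin{proof}
The two assertions are equivalent because $E^{\infty}_{0,1}$ is the
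image of the pull-back. We may extend the coefficients to $\bR$. We
write $e_1,e_2$ for the Koszul generators, and $\delta$ for the Koszul
differential, so that $\delta e_i = c_i$.

\medskip

\noindent
\emph{Step 1.} Construction of $G$ and of a class in $E^2_{2,0}$.

Let $J$ be a complex abelian surface such that $\End(J)_{\bQ}$ is a
real quadratic field; in particular, $J$ is simple. The space
$H^1(J,\bR)$ is the sum of two eigenspaces for that field, on which the
Rosati involution is trivial. So we may choose bases $(a,b)$ and
$(a',b')$ of these eigenspaces such that a symmetric ample line bundle
has class $\theta + \theta'$, where $\theta = ab$ and $\theta' = a'b'$.
Pulling back by endomorphisms, we see that $\theta$ and $\theta'$ lie
in $\NS(J)_{\bR}$. We lift them to symmetric classes in
$\Pic(J)_{\bR}$.

On $J^3$, let $\theta_i$ be the pull-back of $\theta$ under the $i$th
projection $\mathrm{pr}_i$, and put
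$$
p_{ij} := (\mathrm{pr}_i + \mathrm{pr}_j)^*\theta - \theta_i - \theta_j.
$$
Its cohomology class is $a_i b_j + a_j b_i$. Define $\theta'_i$ and
$p'_{ij}$ similarly. By the main theorem of \cite{OS11}, the subring of
the rational Chow ring of a complex abelian variety generated by the
symmetric divisor classes injects into cohomology. So the identities
\begin{equation}\label{eqn:rel}
\theta'_i \, p'_{ij} = 0, \qquad
p_{ij}^2 = -2 \, \theta_i \theta_j, \qquad
p_{ij} \, p_{il} = - \theta_i \, p_{jl}
\end{equation}
for distinct $i,j,l$, which are immediate in cohomology, hold in
$\A^*(J^3)_{\bR}$.

Write $J^3 = A_0 \times J$, where $A_0 := J^2$. For $i = 1,2$, the
class $c_i := p_{i3} + p'_{i3}$ is that of a line bundle, which is
algebraically trivial on each $A_0 \times \{s\}$ and trivial for
$s = 0$. Put
$$
x := \theta'_1 \theta'_2 \, p_{13}, \qquad
y_1 := \theta'_1 \theta'_2 \, p_{12}, \qquad
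y_2 := -2 \, \theta'_1 \theta'_2 \, \theta_1,
$$
and $y := y_1 e_1 + y_2 e_2$. Note that $y_1$ and $y_2$ come from
$\A^3(A_0)_{\bR}$. From (\ref{eqn:rel}), we obtain
\begin{align}
\delta(x \, e_1 \wedge e_2) &= c_1 x \, e_2 - c_2 x \, e_1
= \theta_3 \, y, \label{eqn:dx} \\
\delta(y) &= c_1 y_1 + c_2 y_2
= -3 \, \theta'_1 \theta'_2 \, \theta_1 \, p_{23}. \label{eqn:dy}
\end{align}

Choose an irreducible curve $C \subset J$ which contains no torsion
point, for instance a very general translate of any irreducible curve.
Let $k$ be an algebraic closure of $\bC(C)$; as an abstract field, it
is isomorphic to $\bC$. Put $A := (A_0)_k$. The generic point of $C$
defines a morphism $A \to A_0 \times J$. Let $G$ be the extension of
$A$ by $\bG_m^2$ defined by the pull-backs of the above two line
bundles. As $\theta_3$ pulls back to zero on $A$, formula
(\ref{eqn:dx}) shows that $x \, e_1 \wedge e_2$ defines a class
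$\xi \in E^2_{2,0}$ of weight $5$.

\medskip

\noindent
\emph{Step 2.} An invariant of Koszul chains.

Let $z = z_1 e_1 + z_2 e_2$, where $z_i \in \A^3(A_0)$. Then
$c_1 z_1 + c_2 z_2 \in \A^4(A_0 \times J)$ is a family of zero-cycles
on $A_0$ parametrized by $J$. Denote by $\delta_s(z)$ its fibre at $s$;
it vanishes for $s = 0$. Summing these zero-cycles in $A_0$ yields a
homomorphism $J \to A_0$. By linearity, we obtain
$$
\varphi(z) \in \Hom(J,A_0)_{\bR}
$$
for chains $z$ with real coefficients. The map induced by $\varphi(z)$
on $H_1$ is given by the K\"unneth component of $c_1 z_1 + c_2 z_2$ in
$H^7(A_0) \otimes H^1(J)$. So (\ref{eqn:dy}) shows that
\begin{equation}\label{eqn:phiy}
\varphi(y) \neq 0.
\end{equation}
On the other hand, since $J$ is simple, evaluation at a non-torsion
point $s$ is an injective map
$\Hom(J,A_0)_{\bQ} \to A_0(\bC) \otimes \bQ$. It stays injective after
tensoring with $\bR$. Therefore,
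\begin{equation}\label{eqn:phiz}
\varphi(z) = 0 \quad \text{if $\delta_s(z) = 0$ for some non-torsion
point $s$.}
\end{equation}

\medskip

\noindent
\emph{Step 3.} We have $d^2(\xi) \neq 0$.

Otherwise, $\xi$ is the leading term of a cycle of degree $2$ in the
total Koszul complex for $A$. The cycle complex of $A$ is the filtered
colimit of those of the complex varieties $A_0 \times U$, where $U$
runs over the smooth curves dominating $C$ with function field in $k$.
This identification respects the $S$-module structures, all of which
are induced from $J^3$. So such a cycle exists on some $A_0 \times U$,
with leading term $x \, e_1 \wedge e_2$.

Write $U = C' \setminus \Sigma$, where $C'$ is a smooth projective
curve and $\Sigma$ is finite. Then $\Gamma(h(A_0 \times U))$ is the
cone of a map $D \to D'$ of complexes of $S$-modules, where
$D' = \Gamma(h(A_0 \times C'))$ and, by the Gysin isomorphism,
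$$
H_n(D) = \bigoplus_{s \in \Sigma} \A^{*-1}(A_0,n)_{\bR}.
$$
On the summand of index $s$, the generators of $S$ act by the
restrictions of the $c_i$ to $A_0 \times \{s\}$. We may choose $D$ and
$D'$ concentrated in non-negative degrees.

Our cycle then has a component in $D'_0 \, e_1 \wedge e_2$, and a
component in $D_0 \, e_1 \oplus D_0 \, e_2$. Denote their homology
classes by $\bar{x} \, e_1 \wedge e_2$ and $(z_s)_{s \in \Sigma}$. The
remaining components lie in positive degrees of $D$ or $D'$, and
contribute only boundaries to the cycle equations in $D'_0$ and $D_0$.
With a suitable sign for the $z_s$, these equations give
\begin{equation}\label{eqn:cycle}
\delta(\bar{x} \, e_1 \wedge e_2) = \sum_{s \in \Sigma} i_{s*}(z_s),
\qquad \delta_s(z_s) = 0,
\end{equation}
where $i_s$ is the inclusion of $A_0 \times \{s\}$ in $A_0 \times C'$.

The classes $\bar{x}$ and $x$ agree on $A_0 \times U$, so
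$\bar{x} - x = \sum_s i_{s*}(v_s)$ for some classes $v_s$. Subtracting
$\delta_s(v_s \, e_1 \wedge e_2)$ from $z_s$, we may assume that
$\bar{x} = x$ in (\ref{eqn:cycle}). Now push the first equation forward
to $A_0$. In view of (\ref{eqn:dx}), we obtain
$$
\deg(\theta|_{C'}) \, y = \sum_{s \in \Sigma} z_s.
$$
No point of $C'$ maps to a torsion point of $J$. So $\varphi(z_s) = 0$
for all $s$, by (\ref{eqn:phiz}). Then (\ref{eqn:phiy}) forces
$\theta \cdot C = 0$. But $C$ is ample since $J$ is simple, while
$\theta \neq 0$ and $\theta^2 = 0$ in cohomology. This contradicts the
Hodge index theorem.
\end{proof}

\end{document}
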